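\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Note on the Landau--Montel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial $a_0+\cdots+a_pz^p+b_1z^{n_1}+\cdots+b_kz^{n_k}$, with $a_0a_p\ne0$ and arbitrary exponents $n_\ell>p$, has at least $p$ zeros in $|z|\le R$, where $R$ is the positive root of
$$
|a_p|x^p=\sum_{j=0}^{p-1}\binom{p+k-j}{k}|a_j|x^j .
$$
This radius is best possible for all $p$, $k$ and $|a_0|,\dots,|a_p|$, and so gives the sharp bound in the Landau--Montel problem. As an application, we show that the Archimedean tropical variety of a polynomial with $t$ terms lies within distance $O(\log t)$ of its amoeba. This is the true order, and it improves bounds of Avenda\~no, Kogan, Nisse and Rojas which are polynomial in $t$.
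\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge1$ and $k\ge0$ be integers, and let
\begin{equation}\label{eq f}
f(z)=a_0+a_1z+\cdots+a_pz^p+b_1z^{n_1}+\cdots+b_kz^{n_k},
\qquad p<n_1<\cdots<n_k,
\end{equation}
be a complex polynomial with $a_0a_p\ne0$. The $b_\ell$ are allowed to vanish, and zeros are always counted with multiplicity. It is known that $p$ of the zeros of $f$ can be bounded in terms of $|a_0|,\dots,|a_p|$ and $k$ alone, whatever the remaining coefficients and exponents may be. Write
$$
L=L(|a_0|,\dots,|a_p|;k)
$$
for the least number such that every polynomial \eqref{eq f} with these data has at least $p$ zeros in $|z|\le L$. The Landau--Montel problem, in its sharp form, is to determine $L$. Accounts of the subject can be found in \cite[Chapter VIII]{Mar2} and \cite{RS}.

The question was raised for $p=1$ by E.~Landau~\cite{Lan}, who treated trinomials and quadrinomials in his work on Picard's theorem. L.~Fej\'er~\cite{Fej} settled this case by showing that $L=(k+1)|a_0/a_1|$. In 1923 P.~Montel~\cite{Mon} proved that $L$ is finite for every $p$.

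Let $R$ be the positive root of
\begin{equation}\label{eq R}
|a_p|x^p=\sum_{j=0}^{p-1}\binom{p+k-j}{k}|a_j|x^j .
\end{equation}
E.~B.~Van Vleck~\cite{VV} found that $R$ is the sharp bound for polynomials without gaps, that is, when $n_\ell=p+\ell$ for all $\ell$. In particular $L\ge R$. M.~Biernacki~\cite{Bie} allowed arbitrary exponents but assumed that $a_1=\cdots=a_{p-1}=0$, and he proved that in this case
$$
L=\left(\binom{p+k}{k}\left|\frac{a_0}{a_p}\right|\right)^{1/p}.
$$

For arbitrary coefficients and exponents, the best bounds known to us are those of M.~Marden~\cite{Mar1}. They involve the polynomial
\begin{equation}\label{eq g}
g(z)=\sum_{j=0}^{p}(n_1-j)\cdots(n_k-j)\,a_jz^j .
\end{equation}
If all zeros of $g$ lie in $|z|\le R_0$, then Marden's theorem gives $p$ zeros of $f$ in
\begin{equation}\label{eq Marden}
|z|\le R_0\cdot\min\left\{\csc^k\frac{\pi}{2p},\ \prod_{\ell=1}^k\prod_{j=1}^{p-1}\frac{n_\ell+j}{n_\ell-j}\right\}.
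\end{equation}
One may always take $R_0=R$. However, for fixed $p\ge2$ the first expression in braces is exponential in $k$, and the second can be of order $k^{p(p-1)}$. We show that no extra factor is needed.

\begin{thm}\label{thm main}
Every polynomial \eqref{eq f} has at least $p$ zeros in $|z|\le R$, where $R$ is the positive root of \eqref{eq R}. Moreover
$$
L(|a_0|,\dots,|a_p|;k)=R
$$
for all $p$, $k$ and $|a_0|,\dots,|a_p|$.
\end{thm}

When the exponents or the arguments of the $a_j$ are known, one can often say more. Theorem~\ref{thm main} will be deduced from the following criterion, which takes both into account.

\begin{thm}\label{thm general}
Let $f$ and $g$ be as in \eqref{eq f} and \eqref{eq g}, and let $r>0$. Suppose that for some $\lambda\in\mathbb C$ we have
$$
\Re\bigl(\lambda z^{-p}g(z)\bigr)>0\qquad\text{on } |z|=r .
$$
Then $f$ has at least $p$ zeros in $|z|<r$.
\end{thm}

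For example, suppose that the zeros $w_1,\dots,w_p$ of $g$ lie in $|z|\le R_0$. If $|z|>R_0\csc(\pi/2p)$, then $|\arg(1-w_j/z)|<\pi/2p$ for each $j$, so $\prod_j(1-w_j/z)$ has positive real part. Hence $f$ has at least $p$ zeros in
$$
|z|\le R_0\csc\frac{\pi}{2p}.
$$
Thus the $k$-th power in \eqref{eq Marden} can be replaced by the first power.

The polynomial $g$ is obtained from $f$ by applying the operators $n_\ell-z\,d/dz$, a device that goes back to Fej\'er. Marden applies them one at a time and uses Kakeya's theorem on critical points at each step, which costs a factor each time. We instead apply the whole product on a single circle, take its real part, and reduce the order by the Euclidean algorithm. The tools for this are classical: they are the Hermite--Biehler theorem, Sturm sequences and the Cauchy index, as used in the Routh--Hurwitz theory (see \cite[Chapter XV]{Gan}). We include proofs of the facts we need. The point is that no step of this reduction increases the winding number, so the circle never has to be enlarged.

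In Section~\ref{sec other} we give two applications. The first replaces the degree by the number of terms in Ostrowski's inequalities for the moduli of the zeros. The second determines the order of magnitude in a problem on amoebas posed in~\cite{AKNR}.

\section{Lemmas}

We call a pair $(P,Q)$ of real polynomials \emph{admissible of degree $k$} if $P$ has degree $k$ and distinct real zeros $s_1,\dots,s_k$, and
\begin{equation}\label{eq adm}
\frac{Q(s)}{P(s)}=\sum_{j=1}^k\frac{\gamma_j}{s-s_j},\qquad \gamma_1,\dots,\gamma_k>0 .
\end{equation}
For $k=0$ this means that $P$ is a nonzero constant and $Q=0$. Our first lemma is a special case of the Hermite--Biehler theorem.

\begin{lem}\label{lem HB}
Let $N_1,\dots,N_k>0$, and define real polynomials $P$ and $Q$ by
$$
\prod_{\ell=1}^k(s-iN_\ell)=P(s)-iQ(s).
$$
Then $(P,Q)$ is admissible of degree $k$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. Clearly $\deg P=k>\deg Q$. For real $s$ write the product as $M(s)e^{i\phi(s)}$, where $M>0$ and $\phi$ is continuous with $\phi(+\infty)=0$. Then $\phi(-\infty)=-k\pi$ and
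$$
\phi'(s)=\sum_{\ell=1}^k\frac{N_\ell}{s^2+N_\ell^2}>0 .
$$
Hence $P=M\cos\phi$ has $k$ distinct real zeros $s_j$. The residue of $Q/P=-\tan\phi$ at $s_j$ is $1/\phi'(s_j)>0$, which gives \eqref{eq adm}.
\end{proof}

\begin{lem}\label{lem Euclid}
Let $(P,Q)$ be admissible of degree $k\ge1$. Then there are $c>0$, $b\in\mathbb R$ and a real polynomial $S$ such that
$$
P(s)=(cs+b)Q(s)-S(s)
$$
and $(Q,S)$ is admissible of degree $k-1$.
\end{lem}

\begin{proof}
Put $h=Q/P$ and $c=(\gamma_1+\cdots+\gamma_k)^{-1}$. By \eqref{eq adm} we have $h(s)\sim 1/(cs)$ as $s\to\infty$, so $\deg Q=k-1$. Between consecutive zeros of $P$ the function $h$ has negative derivative and runs from $+\infty$ to $-\infty$. Thus $Q$ has $k-1$ distinct real zeros $u_j$, and
$$
\frac{P(s)}{Q(s)}=cs+b+\sum_{j=1}^{k-1}\frac{1}{h'(u_j)(s-u_j)}
$$
for some real $b$. Since $h'(u_j)<0$, the polynomial $S=(cs+b)Q-P$ has the required property.
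\end{proof}

By a \emph{loop} we mean a smooth $2\pi$-periodic function $F:\mathbb R\to\mathbb C\setminus\{0\}$. We write $\wind F$ for its winding number about the origin. The letters $X$ and $Y$ denote real functions, and $\partial=d/d\theta$.

\begin{lem}\label{lem shear}
Let $c>0$ and $b\in\mathbb R$. Suppose that
$$
F=X+iY\qquad\text{and}\qquad \widetilde F=X+i(Y+cX'+bX)
$$
are loops, and that all zeros of $X$ are simple. Then $\wind\widetilde F\le\wind F$.
\end{lem}

\begin{proof}
A continuous branch of $\arg F$ lies in $\pi/2+\pi\mathbb Z$ exactly at the zeros of $X$, and its derivative at such a zero is $-X'/Y\ne0$. Over one period, the number of these crossings, counted with sign, is $2\wind F$. Therefore
$$
\wind F=-\frac12\sum_{X(\theta)=0}\sgn\bigl(X'(\theta)Y(\theta)\bigr),
$$
where the sum is over one period. In the same way,
$$
\wind\widetilde F=-\frac12\sum_{X(\theta)=0}\sgn\bigl(X'(\theta)Y(\theta)+cX'(\theta)^2\bigr).
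$$
The lemma follows because $\sgn$ is nondecreasing.
\end{proof}

The next lemma is the main step. It is a substitute for Rolle's theorem in which the winding number of a loop plays the part of the number of zeros.

\begin{lem}\label{lem key}
Let $(P,Q)$ be admissible and let $F=X+iY$ be a loop. If the real function
$$
W=P(\partial)X+Q(\partial)Y
$$
has no zeros, then $\wind F\ge0$.
\end{lem}

\begin{proof}
We use induction on the degree $k$ of $(P,Q)$. If $k=0$, then $X$ has no zeros and $\wind F=0$.

Let $k\ge1$, and take $c$, $b$ and $S$ from Lemma~\ref{lem Euclid}. If we add a sufficiently small complex constant to $F$, then $F$ remains a loop with the same winding number, and $W$ still has no zeros. By Sard's theorem we can choose the real part of this constant so that all zeros of $X$ become simple. There are then finitely many of them in a period, and we can choose the imaginary part so that $Y+cX'$ vanishes at none of them. After this change the hypotheses of Lemma~\ref{lem shear} hold.

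Now put
$$
X_1=Y+cX'+bX,\qquad Y_1=-X,\qquad F_1=X_1+iY_1 .
$$
Then $F_1=-i\widetilde F$ is a loop, and
$$
Q(\partial)X_1+S(\partial)Y_1
=\bigl((c\partial+b)Q(\partial)-S(\partial)\bigr)X+Q(\partial)Y=W .
$$
Since $(Q,S)$ is admissible of degree $k-1$, the induction hypothesis gives $\wind F_1\ge0$. By Lemma~\ref{lem shear},
$$
\wind F\ge\wind\widetilde F=\wind F_1\ge0 ,
$$
which completes the induction.
\end{proof}

\section{Proofs of Theorems~\ref{thm main} and~\ref{thm general}}

\begin{proof}[Proof of Theorem~\ref{thm general}]
The hypothesis remains true when $r$ is decreased slightly, so we may assume that $f$ has no zeros on $|z|=r$. Consider the loop
$$
F(\theta)=X(\theta)+iY(\theta)=i^k\lambda z^{-p}f(z),\qquad z=re^{i\theta}.
$$
By the argument principle, $f$ has exactly $p+\wind F$ zeros in $|z|<r$. We must therefore show that $\wind F\ge0$.

Put $N_\ell=n_\ell-p>0$, and let $(P,Q)$ be the admissible pair of Lemma~\ref{lem HB}. For every integer $j$ we have
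$$
\prod_{\ell=1}^k(\partial-iN_\ell)\,z^{j-p}=(-i)^k(n_1-j)\cdots(n_k-j)\,z^{j-p}.
$$
This vanishes for $j=n_1,\dots,n_k$, and hence
$$
\bigl(P(\partial)-iQ(\partial)\bigr)F=\lambda z^{-p}g(z).
$$
Taking real parts, we obtain
$$
P(\partial)X+Q(\partial)Y=\Re\bigl(\lambda z^{-p}g(z)\bigr)>0 .
$$
Lemma~\ref{lem key} now gives $\wind F\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Equation \eqref{eq R} can be written as $\Psi(x)=|a_p|$, where
\begin{equation}\label{eq Psi}
\Psi(x)=\sum_{m=1}^{p}\binom{k+m}{m}|a_{p-m}|\,x^{-m}.
\end{equation}
This function decreases strictly from $\infty$ to $0$ on $x>0$. Since $n_\ell-p\ge\ell$, for $1\le m\le p$ we have
$$
0<\prod_{\ell=1}^k\frac{n_\ell-p+m}{n_\ell-p}\le\prod_{\ell=1}^k\left(1+\frac m\ell\right)=\binom{k+m}{m}.
$$
Let $\lambda$ be the reciprocal of the leading coefficient of $g$. If $|z|=r>R$, then
$$
\bigl|\lambda z^{-p}g(z)-1\bigr|\le\frac{\Psi(r)}{|a_p|}<1 .
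$$
By Theorem~\ref{thm general}, $f$ has at least $p$ zeros in $|z|<r$. Letting $r$ decrease to $R$ proves the first assertion, and so $L\le R$.

The opposite inequality is contained in Van Vleck's result, and we recall an extremal polynomial. Put
$$
A(z)=|a_p|z^p-\sum_{j=0}^{p-1}|a_j|z^j,
$$
and let $B$ be the sum of the terms of degree at most $p$ in the Taylor series of $A(z)(1-z/R)^{-k-1}$ at the origin. The coefficient of $z^p$ in $B$ is $|a_p|-\Psi(R)=0$, and $B(0)\ne0$. Thus
$$
f(z)=(1-z/R)^{k+1}B(z)
$$
has degree at most $p+k$ and is congruent to $A$ modulo $z^{p+1}$. It is therefore of the form \eqref{eq f}, with the prescribed moduli and with $n_\ell=p+\ell$. It has at most $p-1$ zeros in $|z|<R$, so $L\ge R$.
\end{proof}

\section{Other problems on lacunary polynomials}\label{sec other}

Theorem~\ref{thm main} is useful in questions where the number of terms is known but the degree is not. We give two examples, one in a single variable and one in several.

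First, let $f(z)=\sum_{j=0}^na_jz^j$ with $a_0a_n\ne0$, and number its zeros so that $|z_1|\le\cdots\le|z_n|$. The Newton polygon of $f$ is the lower boundary of the convex hull of the points $(j,-\log|a_j|)$ with $a_j\ne0$. Let $\log r_\nu$ be its slope over the interval $[\nu-1,\nu]$. The numbers $r_1\le\cdots\le r_n$ are called the tropical roots of $f$. A.~Ostrowski~\cite{Ost} proved that
$$
1-2^{-1/\nu}\le\frac{|z_\nu|}{r_\nu}\le\bigl(1-2^{-1/(n-\nu+1)}\bigr)^{-1}.
$$
Related estimates in terms of the number of nonzero coefficients have been studied in \cite{MS}, \cite{AGS} and \cite{AKNR}. We can now prove a direct analogue of Ostrowski's inequalities.

\begin{thm}\label{thm Newton}
If $f$ has $t\ge2$ nonzero coefficients, then for $1\le\nu\le n$ we have
$$
1-2^{-1/(t-1)}\le\frac{|z_\nu|}{r_\nu}\le\bigl(1-2^{-1/(t-1)}\bigr)^{-1}.
$$
\end{thm}

\begin{proof}
Let $p\ge\nu$ be the abscissa of the right endpoint of the edge lying over $[\nu-1,\nu]$. Then $a_p\ne0$, and convexity gives $|a_{p-m}|\le|a_p|r_\nu^m$ for $1\le m\le p$. At most $t-2$ terms of $f$ have degree greater than $p$, so $f$ is of the form \eqref{eq f} with $k=t-2$. For $x=r_\nu/(1-2^{-1/(t-1)})$, the function \eqref{eq Psi} satisfies
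$$
\Psi(x)\le|a_p|\left(\left(1-\frac{r_\nu}{x}\right)^{-(t-1)}-1\right)=|a_p| .
$$
Hence $R\le x$, and Theorem~\ref{thm main} gives $|z_\nu|\le|z_p|\le x$. The lower bound follows on applying the upper bound to $z^nf(1/z)$, whose zeros and tropical roots are the reciprocals of those of $f$.
\end{proof}

The upper bound is less than $3t/2$, while $|z_1|/r_1=t-1$ for $f(z)=(1+z)^{t-1}$. So the dependence on $t$ is of the right order.

For the second example, let
$$
f(x)=\sum_{\alpha\in E}c_\alpha x^\alpha,\qquad E\subset\mathbb Z^d,\quad |E|=t\ge2,\quad c_\alpha\ne0,
$$
be a Laurent polynomial in $d$ variables. Its amoeba $\mathcal A(f)$ is the image of its zero set in $(\mathbb C\setminus\{0\})^d$ under $x\mapsto(\log|x_1|,\dots,\log|x_d|)$. Its Archimedean tropical variety $\mathcal T(f)$ is the set of $v\in\mathbb R^d$ for which $\max_\alpha|c_\alpha|e^{\alpha\cdot v}$ is attained at least twice. Let $\varepsilon(d,t)$ be the supremum of the Euclidean distance from $v$ to $\mathcal A(f)$, taken over all such $f$ and all $v\in\mathcal T(f)$.

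M.~Avenda\~no, R.~Kogan, M.~Nisse and J.~M.~Rojas~\cite{AKNR} showed that every point of $\mathcal A(f)$ is within distance $\log(t-1)$ of $\mathcal T(f)$, and they posed the problem of finding the best bound in the other direction. Their upper bounds for $\varepsilon(d,t)$ are of order $t$ for $d=1$, of order $t^2$ for $d=2$, and of order $\sqrt d\,t^3$ for $d\ge3$. Their examples give only a logarithmic lower bound, and this turns out to be the true order.

\begin{thm}\label{thm amoeba}
Let $\mu=\min\{d,t\}$. Then
$$
\log(t-1)\le\varepsilon(d,t)\le\log(t-1)+\log(1+2\sqrt\mu).
$$
\end{thm}

\begin{proof}
For the lower bound take $f=(1+x_1)^{t-1}$, as in \cite{AKNR}. Its amoeba is the hyperplane $v_1=0$, and $\mathcal T(f)$ contains the hyperplane $v_1=\log(t-1)$.

Suppose that the upper bound fails. After rescaling the variables, we have $0\in\mathcal T(f)$, while $\mathcal A(f)$ does not meet the closed ball $|v|\le\log r$ for some $r>(t-1)(1+2\sqrt\mu)$. In particular $f$ has no zeros on the unit torus. As $x_\ell$ runs around the unit circle, with the other variables fixed on that circle, the winding number of $f$ does not depend on their values. Multiplying $f$ by a monomial changes neither $\mathcal A(f)$ nor $\mathcal T(f)$, so we may assume that these $d$ winding numbers are zero. Put
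$$
w_m=\binom{t-2+m}{m}r^{-m},\qquad \delta=\sum_{m\ge1}w_m .
$$
By Bernoulli's inequality,
\begin{equation}\label{eq delta}
\delta=\left(1-\frac1r\right)^{-(t-1)}-1\le\frac{t-1}{r-(t-1)}<\frac1{2\sqrt\mu}.
\end{equation}

Fix an index $\ell$, fix the variables other than $z=x_\ell$ on the unit circle, and write $f$ as $\varphi(z)=\sum_jA_jz^j$. Then $\varphi$ has no zeros in $1/r\le|z|\le r$, and it has winding number zero on the unit circle. Let $q$ be the least integer with $A_q\ne0$. By the argument principle, the polynomial $z^{-q}\varphi(z)$ has exactly $-q$ zeros in $|z|\le r$. In particular $q\le0$.

Let $j>0$ and $A_j\ne0$. Then $z^{-q}\varphi(z)$ is of the form \eqref{eq f} with $p=j-q$ and $k=t-2$, and it has fewer than $p$ zeros in $|z|\le r$. Theorem~\ref{thm main} shows that $r<R$. By \eqref{eq Psi}, this implies
$$
|A_j|\le\sum_{m\ge1}w_m|A_{j-m}|\qquad(j>0),
$$
an inequality which is trivial when $A_j=0$. The same argument for $\varphi(1/z)$ gives $|A_j|\le\sum_{m\ge1}w_m|A_{j+m}|$ for $j<0$. Applying Minkowski's inequality in each of the two ranges, we obtain
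$$
\sum_{j\ne0}|A_j|^2\le2\delta^2\sum_j|A_j|^2 .
$$
We integrate this over the remaining variables. Parseval's identity yields
\begin{equation}\label{eq mass}
\sum_{\substack{\alpha\in E\\ \alpha_\ell\ne0}}|c_\alpha|^2\le2\delta^2\sum_{\alpha\in E}|c_\alpha|^2 .
\end{equation}

There is a set $I$ of at most $\mu$ indices such that every nonzero $\alpha\in E$ has $\alpha_\ell\ne0$ for some $\ell\in I$. Summing \eqref{eq mass} over $\ell\in I$ and using \eqref{eq delta}, we find that
$$
\sum_{\substack{\alpha\in E\\ \alpha\ne0}}|c_\alpha|^2<\frac12\sum_{\alpha\in E}|c_\alpha|^2 .
$$
Thus $0\in E$, and $|c_0|>|c_\alpha|$ for every other $\alpha\in E$. This contradicts $0\in\mathcal T(f)$.
\end{proof}

It follows that $\varepsilon(d,t)=\log t+O_d(1)$, and that $\varepsilon(d,t)\le\frac32\log t+\log3$ in every dimension. Our argument does not give the exact value. It would be interesting to know whether $\varepsilon(d,t)=\log(t-1)$.

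\end{document}
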